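# A short proof of the characterizations of Solovay functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bienvenu, Downey, Nies and Merkle showed that a right-c.e. function can replace prefix complexity in three classical statements exactly when it is a weak Solovay function. The statements are the randomness of Ω, the Gács–Miller–Yu randomness criterion, and the definition of K-triviality. We give a short proof of the whole theorem. Beyond elementary facts, it uses only the coding theorem and the Levin–Schnorr theorem. In particular, the Gács–Miller–Yu theorem is a consequence of the proof rather than an input.

## 1. Introduction

Let $C$ and $K$ denote plain and prefix complexity. "Random" means Martin-Löf random. A binary sequence $A$ is *K-trivial* if $K(A{\upharpoonright}n)\le K(n)+O(1)$. A function $g$ is *right-c.e.* if the relation $g(n)\le k$ is computably enumerable. Put

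$$\Omega_g=\sum_{n\ge0}2^{-g(n)},\qquad \tau_g(a)=\sum_{n\ge a}2^{-g(n)}.$$

**Theorem.** *For every right-c.e. $g:\mathbb N\to\mathbb N$, the following are equivalent.*

- **(S)** *$g$ is a weak Solovay function: $K(n)\le g(n)+O(1)$, and $g(n)-K(n)$ does not tend to infinity.*
- **(Ω)** *$\Omega_g$ is finite and random.*
- **(R)** *For every sequence $A$: $A$ is random if and only if $C(A{\upharpoonright}n)\ge n-g(n)-O(1)$.*
- **(T)** *For every sequence $A$: $A$ is K-trivial if and only if $K(A{\upharpoonright}n)\le g(n)+O(1)$.*
- **(H)** *$\Omega_g$ is finite, and there is $\varepsilon>0$ with $\tau_g(a)\ge\varepsilon\,2^{-K(a)}$ for all $a$.*

A *Solovay function* is a computable weak Solovay function, so the theorem also characterizes the Solovay functions among the computable functions.

### Previous work

The equivalence of the first four conditions is the main theorem of Bienvenu, Downey, Nies and Merkle [BDNM], which builds on [BD] and [BMN].

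The equivalence of (S) and (Ω) is due to Bienvenu and Downey [BD] for computable $g$, and to Hölzl, Kräling and Merkle [HKM] in general. Bienvenu and Shen [BS] gave an elementary treatment of it. For computable $g$, the auxiliary condition (H) reformulates their busy-beaver criterion [BS, Theorem 18].

Property (R) for $g=K$ and for one specially built computable function is the Gács–Miller–Yu theorem [G, MY]. It has a simple proof in [BMS]. For the general statements about (R) and (T), the simplest proofs I know are those of [BDNM]. Recent work [BL] still quotes the K-triviality part from there.

### What is new

The contribution is the proof. The table compares it with [BDNM], using the numbering of the arXiv version.

| Step | In [BDNM] | Here |
|---|---|---|
| Passing from computable to right-c.e. $g$ | A computable Solovay majorant, obtained using the Kučera–Slaman theorem (4.6) | Not needed |
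| Nonrandom sequences violate the bound in (R) | An allocation lemma, an auxiliary test for $\Omega_g$, a truncation of $g$, and decoding from approximate lengths (3.6, 3.7) | A change of variable and one decoder (Proposition 3) |
| (R) implies $\Omega_g<\infty$ | An auxiliary function and Martin-Löf's oscillation theorem (3.5) | The same decoder |
| (R) fails if $g-K\to\infty$ | The Kučera–Gács theorem, delayed insertion of zeros, and a selection rule (3.1) | A greedy rule for one supermartingale (Proposition 4) |
| Random sequences satisfy the bound in (R) | The Gács–Miller–Yu theorem, quoted | The same supermartingale |
| The bound in (T) implies K-triviality | A proof for Solovay's original function, then a transfer to $g$ (4.2, 4.4–4.6) | Lemma 1 and one inequality |

The remaining steps adapt known arguments, which are credited where they occur and proved in full. I claim no essential gain over [BS] for the equivalence of (S) and (Ω) taken alone.

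## 2. Conventions and standard facts

Fix the optimal prefix-free machine $U$ that defines $K$, and put $m(x)=2^{-K(x)}$. Numbers and pairs are coded as strings. We write $[x]$ for the set of sequences extending the string $x$. The notation $u\lesssim v$ means that $u$ is at most a constant times $v$. Logarithms are binary.

We use two textbook theorems; see [DH].

**Coding theorem.** If $v\ge0$ is lower semicomputable and $\sum_xv(x)<\infty$, then $v(x)\lesssim m(x)$.

**Levin–Schnorr theorem.** $A$ is random if and only if $K(A{\upharpoonright}n)\ge n-O(1)$.

We also use Kraft's inequality and these elementary bounds:

- $K(\varphi(x,y))\le K(x)+K(y)+O(1)$ for partial computable $\varphi$;
- $K(d)\le2\log d+O(1)$ for $d\ge1$;
- $K(p)\le|p|+O(1)$ whenever $U(p)$ halts.

As usual, randomness of a real may be defined through its binary expansion or, equivalently, by Martin-Löf tests made of rational open intervals.

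The coding theorem has two immediate consequences. For right-c.e. $g$,

$$\Omega_g<\infty\iff K\le g+O(1).\tag{1}$$

For every computable map $\varphi$,

$$\sum_{y:\ \varphi(y)=x}m(y)\lesssim m(x).\tag{2}$$

## 3. Heavy and light tails

For $f:\mathbb N\to\mathbb N\cup\{\infty\}$ and $E\subseteq\mathbb N$, write $w_f(E)=\sum_{n\in E}2^{-f(n)}$, where $2^{-\infty}=0$. Call $f$ **heavy** if $\tau_f(a)\gtrsim m(a)$ for all $a$, and **light** otherwise. If $\Omega_f=\infty$, then $f$ is heavy.

The first lemma says that the terms of a heavy series can be shared out among all strings, so that each string gets its a priori probability up to a constant factor. The construction is a variant of [BDNM, Lemma 4.5], in the spirit of [KS].

**Lemma 1.** *Let $f:\mathbb N\to\mathbb N\cup\{\infty\}$ be right-c.e. and heavy. There is a computable labelling $\pi:\mathbb N\to\{0,1\}^*$ with $|\pi(n)|\le n$ and*

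$$w_f(\pi^{-1}(x))\gtrsim m(x)\quad\text{for all strings }x.$$

*If $\Omega_f=\infty$, we can have $w_f(\pi^{-1}(x))>1$ for all $x$.*

*Proof.* Enumerate the halting programs $p_0,p_1,\dots$ of $U$ without repetition, and let $x_j=U(p_j)$. Take an integer $c\ge1$ and set $b_0=0$. Given $b_j$, put $a_j=\max(b_j,|x_j|)$ and search for $b_{j+1}>a_j$ satisfying the c.e. condition

$$w_f\big([a_j,b_{j+1})\big)>2^{-|p_j|-c}.\tag{3}$$

Suppose that search number $j$ never ends. Then $\tau_f(a_j)\le2^{-|p_j|-c}$. But $a_j$ can be computed from $p_j$ and $c$ by repeating the earlier searches. Hence

$$2^{-|p_j|}c^{-2}\lesssim m(a_j)\lesssim\tau_f(a_j)\le2^{-|p_j|-c},$$

with constants independent of $c$ and $j$. This is impossible for large $c$.

Fix such a $c$, so that every search ends. Label the numbers in $[a_j,b_{j+1})$ with $x_j$, and all other numbers with the empty string. The required bound is (3) for a shortest program for $x$.

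If $\Omega_f=\infty$, replace the right side of (3) by $1$. Again every search ends. ∎

The second lemma is a form of the compression argument of [BD].

**Lemma 2.** *Let $g:\mathbb N\to\mathbb N$ be right-c.e. and light. For every $d$ there are arbitrarily large $a$ such that*

$$K(a,n)\le g(n)-d\quad\text{for all }n\ge a.$$

*Proof.* For each $e\in\mathbb N$ and each program $p$ that outputs a number $a$, run the following process. Approximate from below the weights $2^{e-g(n)}$ on the pairs $(a,n)$ with $n\ge a$, making one rational increase at a time. Stop permanently if an increase would take their total above $2^{-|p|-e}$.

By Kraft's inequality, all the processes together assign weight at most $2$. So the coding theorem applies to the sum of their weights.

Since $g$ is light, for each $e$ there is $a$ with $\tau_g(a)\le2^{-2e}m(a)$. The process for $e$ and a shortest program for $a$ is never stopped. Therefore $K(a,n)\le g(n)-e+O(1)$ for all $n\ge a$, with a constant independent of $e$ and $a$. Now let $e\to\infty$. Since $g(a)\ge2e$, also $a\to\infty$. ∎

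## 4. Plain complexity

A plain decoder knows the length of its input and can use it as information. This idea goes back to Martin-Löf [ML] and is used in [MY, BMS].

The obstacle for a general $g$ is that the description length $n-g(n)$ does not determine $n$. We avoid it by indexing the series by description lengths *before* applying Lemma 1. This reindexing loses essentially only a factor of two.

**Proposition 3.** *Let $g:\mathbb N\to\mathbb N$ be right-c.e. and heavy. If $A$ is not random, or if $\Omega_g=\infty$ and $A$ is arbitrary, then*

$$\sup_n\big(n-g(n)-C(A{\upharpoonright}n)\big)=\infty.$$

*Proof.* **Change of variable.** Define the right-c.e. function

$$f(\ell)=\min\{k\in\mathbb N:\ g(\ell+k)\le k\},\qquad\min\emptyset=\infty.$$

The numbers $n$ with a given value $n-g(n)=\ell\ge0$ have distinct values $g(n)$, all at least $f(\ell)$. So their terms $2^{-g(n)}$ sum to at most $2\cdot2^{-f(\ell)}$. The terms with $n\ge2a$ and $n-g(n)<a$ sum to at most $\sum_{n\ge2a}2^{a-n-1}=2^{-a}$. Hence

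$$\tau_g(2a)\le2\,\tau_f(a)+2^{-a}.\tag{4}$$

Now $\tau_g(2a)\gtrsim m(2a)\gtrsim m(a)$, while $2^{-a}=o(m(a))$. Thus $\tau_f(a)\gtrsim m(a)$ for all large $a$, and therefore for all $a$, since $\tau_f$ is nonincreasing. So $f$ is heavy. By (4), $\Omega_g=\infty$ also implies $\Omega_f=\infty$.

Let $\pi$ be the labelling that Lemma 1 gives for $f$. For every $d\ge1$, the sequence $A$ has a prefix $x$ with

$$|x|\ge d\quad\text{and}\quad w_f(\pi^{-1}(x))>2^{d-|x|}.\tag{5}$$

If $A$ is not random, this holds because $2^{|x|}m(x)$ is unbounded along $A$, by Levin–Schnorr. If $\Omega_g=\infty$, take $x=A{\upharpoonright}d$.

**Covers.** An *$(x,d)$-cover* consists of a finite set $F\subseteq\pi^{-1}(x)$ and, for each $\ell\in F$, a number $k_\ell\in\mathbb N$ and a string $u_\ell$, such that

$$g(\ell+k_\ell)\le k_\ell,\qquad|u_\ell|=k_\ell+d,\qquad[x]\subseteq\bigcup_{\ell\in F}[u_\ell].$$

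This is a c.e. property. Fix an algorithm that, given $(x,d)$, finds a cover whenever one exists.

If (5) holds, a cover exists. Take $k_\ell=f(\ell)$ on a finite set $F\subseteq\pi^{-1}(x)$ where $f$ is finite and $\sum_{\ell\in F}2^{-k_\ell-d}>2^{-|x|}$. If some $k_\ell+d\le|x|$, a prefix of $x$ covers $[x]$ by itself. Otherwise, lay intervals of lengths $2^{-k_\ell-d}$ end to end, longest first, from the left end of the dyadic interval of $x$ until it is filled. Each interval starts at a multiple of its own length, so it corresponds to a string $u_\ell$. In either case, discard the unused $\ell$.

**The decoder.** The input is a self-delimiting code for $d$, followed by a string $z$. The decoder computes $\ell=|z|+d$ and $x=\pi(\ell)$, finds the $(x,d)$-cover, and outputs $u_\ell z$ if $\ell\in F$.

Given $d$, choose a prefix $x$ of $A$ satisfying (5). Some $u_\ell$ in the cover found for $(x,d)$ is a prefix of $A$. Put $n=\ell+k_\ell$. Since $\ell\ge|\pi(\ell)|=|x|\ge d$, we can write $A{\upharpoonright}n=u_\ell z$ with $|z|=\ell-d$. The decoder recovers $A{\upharpoonright}n$ from $d$ and $z$. Also, $g(n)\le k_\ell$ says that $\ell\le n-g(n)$. Therefore

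$$C(A{\upharpoonright}n)\le n-g(n)-d+2\log d+O(1).$$

Since $d$ is arbitrary, the proposition follows. ∎

Part (a) of the next proposition is the easy half of the Gács–Miller–Yu theorem. Part (b) is the no-gap theorem for randomness of [BD, BDNM]. Supermartingales were used to keep randomness deficiency growing slowly by V'yugin [V], in his work on ergodic theorems.

**Proposition 4.** *Let $\delta(y)=|y|-K(|y|)-C(y)$.*

*(a) If $A$ is random, then $\delta(A{\upharpoonright}n)$ is bounded above.*

*(b) For every $h:\mathbb N\to\mathbb N$ tending to infinity, computable or not, there is a nonrandom $A$ with $\delta(A{\upharpoonright}n)\le h(n)+4$ for all $n$.*

*Proof.* Put $v(y)=2^{\delta(y)/2-|y|}$ if $\delta(y)\ge0$, and $v(y)=0$ otherwise. This function is lower semicomputable. Counting programs shows that at most $2^{n-K(n)-d}$ strings $y$ of length $n$ have $\delta(y)=d$. Hence

$$\sum_yv(y)\le\sum_{n,d\ge0}2^{-K(n)-d/2}<4.$$

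Define $M(x)=2^{|x|}\sum_{y\succeq x}v(y)$, where $y$ ranges over $x$ and its finite extensions. Then $M$ is lower semicomputable, its value at the empty string is less than $4$, and

$$M(x0)+M(x1)\le2M(x),\qquad M(x)\ge2^{\delta(x)/2}\ \text{ if }\delta(x)\ge0.\tag{6}$$

(a) If $M(x)>2^{k+2}$, then $2^{-|x|}<2^{-k-2}\sum_{y\succeq x}v(y)$. Summing over the minimal such $x$ shows that the sequences with such a prefix have measure at most $2^{-k}$. These sets form a Martin-Löf test. So $M$ is bounded along every random sequence, and (6) bounds $\delta$ from above.

(b) Replacing $h(n)$ by $\min_{i\ge n}h(i)$, assume that $h$ is nondecreasing. Build $A$ bit by bit, extending the current string $x$ by this rule:

> If $M(x)\le2^{h(|x|)/2}$, append $0$. Otherwise, append a bit that does not increase $M$.

By (6), such a bit exists, and appending $0$ at most doubles $M$. Induction gives $M(A{\upharpoonright}n)\le4\cdot2^{h(n)/2}$, and so $\delta(A{\upharpoonright}n)\le h(n)+4$.

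If $A$ were random, $M$ would be bounded along $A$. The first case of the rule would then apply from some point on. So $A$ would be eventually zero, a contradiction. ∎

## 5. Proof of the theorem

First, each of the five conditions implies $\Omega_g<\infty$:

- For (Ω) and (H) this is part of the statement, and for (S) it follows from (1).
- For (T), apply the condition to $0^\infty$ to get $K\le g+O(1)$, and use (1).
- For (R), if $\Omega_g=\infty$, then by Proposition 3 no sequence satisfies the bound in (R), although random sequences exist.

So we may assume that $\Omega_g<\infty$ and $K\le g+O(1)$. It suffices to prove

$$\text{(H)}\Rightarrow\text{(R)}\Rightarrow\text{(S)}\Rightarrow\text{(H)},\qquad\text{(H)}\Leftrightarrow\text{(T)},\qquad\text{(H)}\Rightarrow(\Omega)\Rightarrow\text{(S)}.$$

**(H) ⇒ (R).** Random sequences satisfy the bound, by Proposition 4(a) and $K\le g+O(1)$. Nonrandom sequences violate it, by Proposition 3.

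**(R) ⇒ (S).** If $g-K\to\infty$, apply Proposition 4(b) with $h=\max(0,g-K)$. It gives a nonrandom sequence that satisfies the bound in (R).

**(S) ⇒ (H).** If $g$ is light, then Lemma 2 and $K(n)\le K(a,n)+O(1)$ give $g-K\to\infty$.

**(H) ⇒ (T).** K-trivial sequences satisfy the bound because $K\le g+O(1)$. Conversely, suppose that $K(A{\upharpoonright}n)\le g(n)+b$ for all $n$. Take the labelling $\pi$ that Lemma 1 gives for $g$, and let $\varphi$ truncate each string of length $n$ to length $|\pi(n)|$. By (2), for every $k$,

$$m(A{\upharpoonright}k)\gtrsim\sum_{n:\ \pi(n)=0^k}m(A{\upharpoonright}n)\ge2^{-b}\,w_g(\pi^{-1}(0^k))\gtrsim2^{-b}\,m(k).\tag{7}$$

So $A$ is K-trivial.

**(T) ⇒ (H).** As in [BDNM, Theorem 4.9], we compare cardinalities. Applying (2) to $y\mapsto|y|$ shows that only $O(2^b)$ strings $y$ of each length satisfy $K(y)\le K(|y|)+b$. So there are only countably many K-trivial sequences, as Chaitin observed.

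Suppose that $g$ is light. Choose $b\ge0$ such that the closed set

$$P=\{A:\ K(A{\upharpoonright}n)\le g(n)+b\text{ for all }n\}$$

contains $0^\infty$. Let $Q$ be the set of eventually zero members of $P$.

Given $x0^\infty\in Q$, take $d$ large compared with $K(x)$, and take $a\ge|x|$ from Lemma 2. Let $B=x0^{a-|x|}10^\infty$. Its prefixes of length at most $a$ are prefixes of $x0^\infty$. For $n>a$,

$$K(B{\upharpoonright}n)\le K(x)+K(a,n)+O(1)\le g(n).$$

Thus $B\in Q$. Since $a$ can be arbitrarily large, $Q$ has no isolated points. Its closure is a nonempty perfect subset of $P$. So $P$ is uncountable, and (T) fails.

**(H) ⇒ (Ω).** This is Chaitin's argument for the randomness of Ω. Write $\Omega_g=N+0.B$, where $N$ is an integer and $B$ has infinitely many ones. The rational $q=N+0.(B{\upharpoonright}k)$ satisfies $q<\Omega_g\le q+2^{-k}$. So from $B{\upharpoonright}k$ we can effectively find $a$ with $w_g([0,a))>q$. Then

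$$m(B{\upharpoonright}k)\lesssim m(a)\lesssim\tau_g(a)<2^{-k}.$$

By Levin–Schnorr, $B$ is random.

**(Ω) ⇒ (S).** This is a static version of the covering arguments of [HKM] and [BS]. Suppose that $g-K\to\infty$. Enumerate without repetition all pairs $(n_i,k_i)$ with $k_i>g(n_i)$. The rationals $s_i=\sum_{j<i}2^{-k_j}$ increase strictly to $\Omega_g$.

The sets $W_d=\{i:\ k_i>K(n_i)+d\}$ are uniformly c.e., and

$$\sum_{i\in W_d}2^{-k_i}\le\sum_n2^{-K(n)-d}\le2^{-d}.$$

Each $W_d$ is cofinite, since only finitely many pairs $(n,k)$ satisfy $g(n)<k\le K(n)+d$.

Let $V_d$ be the union of the open intervals $\big(s_i,\ s_i+2(s_j-s_i)\big)$ over all $i<j$ with $\{i,\dots,j-1\}\subseteq W_d$. The sets $V_d$ are uniformly effectively open. Consider a maximal run of consecutive elements of $W_d$ that starts at $i$ and whose terms sum to $r$. It contributes exactly the interval $(s_i,s_i+2r)$. So $V_d$ has measure at most $2^{1-d}$.

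The last, infinite run contributes an interval with midpoint $\Omega_g$. Thus $\Omega_g$ lies in every $V_d$ and is not random. ∎

## 6. Remarks

1. **The Gács–Miller–Yu theorem.** The function $K$ satisfies (S). So does the computable function $g(j)=|p_j|$, where $p_0,p_1,\dots$ lists the halting programs. Indeed $\Omega_g\le1$, and $g(j)=K(U(p_j))\le K(j)+O(1)$ whenever $p_j$ is a shortest program. Hence (R) holds for both functions.

2. **Triviality constants.** The constants hidden in (7) depend only on $g$. So the bound $K(A{\upharpoonright}n)\le g(n)+b$ for all $n$ implies K-triviality with constant $b+O(1)$, uniformly in $A$ and $b$. This recovers [BDNM, Remark 4.7].

3. **Scope.** The no-gap construction in [BDNM] also makes its sequence fail Church stochasticity. Proposition 4 does not claim this extra property, which plays no part in the theorem.

## References

[BD] L. Bienvenu, R. Downey. Kolmogorov complexity and Solovay functions. *STACS 2009*, 147–158. arXiv:0902.1041.

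[BDNM] L. Bienvenu, R. Downey, A. Nies, W. Merkle. Solovay functions and their applications in algorithmic randomness. *J. Comput. System Sci.* 81 (2015), 1575–1591. arXiv:1603.08351.

[BL] G. Barmpalias, L. Liu. Cardinality of the K-cones below a non infinitely often K-trivial. arXiv:2610.39172 (2026).

[BMN] L. Bienvenu, W. Merkle, A. Nies. Solovay functions and K-triviality. *STACS 2011*, 452–463.

[BMS] L. Bienvenu, W. Merkle, A. Shen. A simple proof of Miller–Yu theorem. *Fund. Inform.* 83 (2008), 21–24.

[BS] L. Bienvenu, A. Shen. Random semicomputable reals revisited. arXiv:1110.5028 (2011).

[DH] R. Downey, D. Hirschfeldt. *Algorithmic Randomness and Complexity*. Springer, 2010.

[G] P. Gács. Exact expressions for some randomness tests. *Z. Math. Logik Grundlag. Math.* 26 (1980), 385–394.

[HKM] R. Hölzl, T. Kräling, W. Merkle. Time-bounded Kolmogorov complexity and Solovay functions. *Theory Comput. Syst.* 52 (2013), 80–94.

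[KS] A. Kučera, T. Slaman. Randomness and recursive enumerability. *SIAM J. Comput.* 31 (2001), 199–211.

[ML] P. Martin-Löf. Complexity oscillations in infinite binary sequences. *Z. Wahrsch. Verw. Gebiete* 19 (1971), 225–230.

[MY] J. Miller, L. Yu. On initial segment complexity and degrees of randomness. *Trans. Amer. Math. Soc.* 360 (2008), 3193–3210.

[V] V. V'yugin. On stability property of probability laws with respect to small violations of algorithmic randomness. arXiv:1409.3865 (2014).
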